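\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Splitting of polar foliations]{On the Splitting of Polar Foliations on Symmetric Spaces of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every polar foliation on a simply connected symmetric space splits off the factor of compact type, and that the remaining factor can be replaced by any manifold with a pole. As an application, the unit normals of an equifocal hypersurface in a symmetric space of compact type are all congruent.
\end{abstract}

\maketitle

\section{Introduction}

A singular Riemannian foliation $\F$ on a manifold $M$ is \textit{polar} if every point lies in a \textit{section}, that is, a complete, immersed, totally geodesic submanifold which meets all leaves orthogonally and whose dimension is the codimension of $\F$. Orbits of polar actions, isoparametric families in spheres and all singular Riemannian foliations of codimension one are examples. Throughout, manifolds are connected and complete, and symmetric spaces are simply connected.

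Vectors and curves orthogonal to the leaves are called \textit{horizontal}. Following Wilking \cite{Wi}, the \textit{dual leaf} through $p$ is
\[L^\#_p=\{q\in M~|~\text{a piecewise smooth horizontal curve joins $p$ to $q$}\}.\]
On nonnegatively curved symmetric spaces, dual leaves are factors of the space:

\begin{theorem}(e Silva--Speran\c ca \cite{SS})\label{thm:SS}
Let $\F$ be a singular Riemannian foliation on a nonnegatively curved symmetric space $M$. There is a metric decomposition $M=Z\times N$ such that the dual leaves are the slices $Z\times\{n\}$ and every leaf has the form $L\times N$.
\end{theorem}

This gives a common explanation for the splitting theorems for polar foliations of Ewert \cite{Ew}, Lytchak \cite{Ly14} and Liu--Radeschi \cite{LR}. In nonpositive curvature there is a separate structure theory, due to T\"oben \cite{To}. A general symmetric space, however, is a product $S\times X$ with $S$ of compact type and $X$ nonpositively curved, and neither theory applies to it. The structure of cohomogeneity one actions on such spaces of \textit{mixed type} is one of the open problems collected by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero \cite{DDO}. We consider it in any codimension and without homogeneity:

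\begin{problem}\label{prob}
Is every polar foliation on a symmetric space $S\times X$ of mixed type the product of a foliation on $S$ and a foliation on $X$?
\end{problem}

The answer is known to be positive when $X$ is Euclidean \cite{LR}, and for cohomogeneity one actions, by Otero--Solonenko--Tamaru \cite{OST}. Isoparametric hypersurfaces in products of two space forms are studied in \cite{dLP,GMY,TXY}. We give a positive answer in all cases. In fact, $X$ needs neither symmetries nor a curvature bound. Recall that $o\in X$ is a \textit{pole} if $\exp_o$ is a diffeomorphism; every point of a Hadamard manifold is a pole.

\begin{theorem}\label{thm:main}
Let $S$ be a symmetric space of compact type and $X$ a Riemannian manifold with a pole. Then every polar foliation $\F$ on $S\times X$ is a product of polar foliations $\F_S$ on $S$ and $\F_X$ on $X$.
\end{theorem}

In other words,
\[\F=\{L_S\times L_X~|~L_S\in\F_S,\ L_X\in \F_X\}.\]
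In particular, a polar action of a connected group on a symmetric space $S\times X$ has the same orbits as the product of its projections to the two factors. The classification of polar foliations and of polar actions on symmetric spaces is thus reduced to the cases of compact type and of nonpositive curvature.

The statement cannot be improved in the obvious directions. The Euclidean factor does not split from the factor of noncompact type: take the level sets of $r+b(y)$ on $\R\times\mathbb H^2$, where $b$ is a Busemann function. Some hypothesis on $X$ is needed, as the diagonal action of $SO(n+1)$ on $\mathbb S^n\times \mathbb S^n$ shows. Finally, it is not enough for $S$ to be homogeneous and positively curved. Let $S$ be the Berger $3$-sphere whose Hopf field $\xi$ has length $\tau$ slightly larger than $1$, and let $a^2=\tau^2/(\tau^2-1)$. The quotient of $S\times\R$ by the flow of $\xi+a\partial_r$ is the round $3$-sphere, and a family of concentric spheres there lifts to a polar foliation of $S\times\R$ whose singular leaves are helices.

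The proof also gives new information when $X$ is a point:

\begin{theorem}\label{thm:normals}
Let $\F$ be a singular Riemannian foliation of codimension one on a symmetric space $S$ of compact type. Then all horizontal unit vectors lie in one orbit of the identity component of the isometry group of $S$.
\end{theorem}

Hence the normal of an equifocal hypersurface \cite{TT} makes a constant angle with each de Rham factor. Constancy of the angle is a central step in the classification of isoparametric hypersurfaces in products of two space forms, see Urbano \cite{Ur} and the works cited above. Theorem \ref{thm:normals} allows any number of factors, of any rank. It has no analogue for isoparametric hypersurfaces in spaces of noncompact type, by the examples in \cite{DS}.

The proof of Theorem \ref{thm:main} follows the strategy of \cite{SS}: a dual leaf of minimal dimension is a whole factor, and a critical point argument for distance functions on a leaf then shows that the complementary factor is tangent to the leaves. We observe that the first step only involves the curvature along one dual leaf, and we give a version of the second that involves no curvature at all. It is therefore enough to find a single dual leaf inside $S\times\{o\}$. We find it by comparing the number of focal points with the number of conjugate points along horizontal geodesics.

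Section \ref{sec:prelim} collects the results we use and treats minimal dual leaves. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, and Theorem \ref{thm:normals} in section \ref{sec:normals}.

\section{Preliminaries}\label{sec:prelim}

We write $H_p$ for the horizontal space at $p$ and $\pi:M\to M/\F$ for the projection. A point is \textit{regular} if its leaf has maximal dimension, and \textit{singular} otherwise. We need the following standard facts.

\begin{theorem}\label{thm:facts}
Let $\F$ be a polar foliation on a simply connected manifold $M$, and let $\Sigma$ be the universal cover of a section.
\begin{enumerate}
\item (\cite{AT,Ly10}, see also \cite[section 2]{Ly14}) The leaves are closed, and $M/\F$ is isometric to $\Sigma/W$ for a discrete group $W$ generated by reflections. Each section is the image of a totally geodesic isometric immersion $\sigma:\Sigma\to M$ such that $\pi\circ\sigma$ is the quotient map. The point $\sigma(s)$ is singular if and only if $s$ lies on a wall of $W$.

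\item (\cite{Al}) For $p=\sigma(s)$, the space $H_p$ carries an isoparametric foliation whose sections are the tangent spaces of the sections of $\F$ through $p$. Its Weyl group is generated by the reflections in the walls through $s$. In particular, every horizontal vector is tangent to a section.

\item (\cite[section 2.5]{Ly14}) If $\Sigma=\Sigma_1\times\Sigma_2$ and $W=W_1\times W_2$, with $W_i$ acting only on $\Sigma_i$, then the fibers of $M\to\Sigma_1/W_1$ form a polar foliation, whose associated pair is $(\Sigma_1,W_1)$.

\item (\cite[sections 4 and 5]{LT}) Let $c$ be a horizontal geodesic meeting a regular leaf $L$. There is a space $\Lambda$ of $L$-Jacobi fields along $c$, with $\dim\Lambda=\dim L$, whose values at any time $t$ form the tangent space of the leaf through $c(t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}(Wilking \cite[sections 2 and 3]{Wi})\label{thm:wilking}
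The dual leaves of a singular Riemannian foliation are immersed submanifolds, and they are the orbits of a group of diffeomorphisms. Any two points of a dual leaf $L^\#$ are joined by a broken horizontal geodesic. If $c:\R\to L^\#$ is a horizontal geodesic with $R(\cdot,c')c'\geq0$, then the normal bundle of $L^\#$ along $c$ is spanned by parallel Jacobi fields.
\end{theorem}

In \cite{Wi} the last assertion appears for nonnegatively curved manifolds. Its proof uses the curvature only through \cite[Corollary 10]{Wi}, which is a statement about the Jacobi equation along $c$. We only apply it to geodesics in a slice $S\times\{o\}$ of $S\times X$, where the Jacobi equation is that of the nonnegatively curved manifold $S\times T_oX$.

From now on $S$ is a symmetric space of compact type and $S_o=S\times\{o\}$. The next proof combines the argument of Lytchak \cite[Proposition 3.1]{Ly14} with the choice of a minimal dual leaf made in \cite{SS}.

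\begin{prop}\label{prop:minimal}
Let $X$ be any Riemannian manifold, $o\in X$, and $\F$ a singular Riemannian foliation on $S\times X$. If $S_o$ contains a dual leaf, then there are a metric decomposition $S=Z\times N$ and a point $n\in N$ such that $Z\times\{(n,o)\}$ is a dual leaf.
\end{prop}
\begin{proof}
Among the dual leaves contained in $S_o$, let $L^\#$ have the least dimension. Fix $p\in L^\#$, identify $T_pS$ with the summand $\mathfrak p$ of the Cartan decomposition, and let $\mathfrak n$ be the orthogonal complement of $T_pL^\#$ in $\mathfrak p$. By the Jacobi identity,
\[\mathfrak z=\{x\in\mathfrak p~|~[x,\mathfrak n]=0\}\]
is a Lie triple system.

Let $c$ be a broken horizontal geodesic starting at $p$. By Theorem \ref{thm:wilking}, the parallel translate along $c$ of any $v\in\mathfrak n$ stays normal to $L^\#$ and satisfies $R(v,c')c'=0$. The curvature of $S$ is parallel, and $R(v,x)x=0$ implies $[x,v]=0$. Hence the velocities of $c$, transported back to $p$ along $c$, lie in $\mathfrak z$. So $c$ stays in the totally geodesic submanifold $\exp_p\mathfrak z$, and $T_pL^\#\subseteq\mathfrak z$.

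Thus $R(\mathfrak n,\mathfrak n^\perp)=0$. By the symmetries of $R$, every operator $R(x,y)$ preserves $\mathfrak n$. These operators span the holonomy algebra, so $S=Z\times N$ with $\mathfrak n$ tangent to $N$. The curves $c$ above are orthogonal to the parallel distribution $TN$. Therefore $L^\#$ lies in the slice $Z'=Z\times\{(n,o)\}$ through $p$, and $\dim L^\#=\dim Z'$.

The closure of $L^\#$ is a union of dual leaves contained in $Z'$. By minimality, each of them has dimension $\dim Z'$ and so is open in $Z'$. Each of them then meets $L^\#$, hence equals it. It follows that $L^\#$ is open and closed in $Z'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that one slice made of dual leaves determines the whole foliation. The mechanism is the one in \cite[section 3]{SS}: no horizontal geodesic can enter such a slice from outside. Weighting the two distance functions makes the argument global, so that no tubular neighborhoods are needed.

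\begin{lemma}\label{lem:slice}
Let $\F$ be a singular Riemannian foliation with closed leaves on a Riemannian product $Z\times N$. If $Z\times\{n_0\}$ is a union of dual leaves, then each slice $\{z\}\times N$ is contained in a leaf.
\end{lemma}
\begin{proof}
Let $L$ be the leaf through $(z,n)$. It suffices to show that $(z,n_0)\in L$. For $\epsilon>0$, the proper function
\[f_\epsilon(z',n')=d_Z(z',z)^2+\epsilon\, d_N(n',n_0)^2\]
attains its minimum on $L$ at a point $(z_\epsilon,n_\epsilon)$. Let $u$ and $v$ be the initial velocities of minimizing geodesics, defined on $[0,1]$, from $z_\epsilon$ to $z$ and from $n_\epsilon$ to $n_0$. By the first variation formula, the upper derivative of $f_\epsilon$ in a direction $w$ is at most $-2\langle w,(u,\epsilon v)\rangle$. Applying this to $\pm w$ tangent to $L$, we see that $(u,\epsilon v)$ is horizontal.

The geodesic with this initial velocity reaches $Z\times\{n_0\}$ at time $1/\epsilon$. Since that slice is a union of dual leaves, $n_\epsilon=n_0$. Moreover,
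\[d_Z(z_\epsilon,z)^2\leq f_\epsilon(z,n)=\epsilon\, d_N(n,n_0)^2.\]
So the points $(z_\epsilon,n_0)\in L$ converge to $(z,n_0)$ as $\epsilon\to0$, and $L$ is closed.
\end{proof}

The next lemma concerns only a Jacobi equation $J''+R(t)J=0$ on a Euclidean space $E$. Recall that a space $\Lambda$ of solutions is \textit{Lagrangian} if $\dim\Lambda=\dim E$ and $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$ on $\Lambda$. Its focal multiplicity
\[\mu(t)=\dim\{J\in\Lambda~|~J(t)=0\}\]
vanishes outside a discrete set. The first conclusion below is a familiar count, compare Tang \cite{Ta} for closed geodesics. The second comes from making that count exact just before a simultaneous recurrence time.

\begin{lemma}\label{lem:count}
Suppose that $E=E_1\oplus E_2$ orthogonally, that $R(t)=R_1\oplus R_2(t)$, and that:
\begin{enumerate}
\item $R_1$ is constant, with eigenvalues $\omega_1^2,\dots,\omega_m^2$, where $\omega_j>0$ and $m=\dim E_1$;
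\item no nonzero solution with values in $E_2$ vanishes both at $0$ and at a positive time;
\item $\Lambda$ is a Lagrangian with $\mu(t+\ell)=\mu(t)$ for some $\ell>0$ and all $t\geq0$.
\end{enumerate}
Set $V=\{J(0)~|~J\in\Lambda\}$ and $\delta=\frac1\ell\sum_{0<t\leq\ell}\mu(t)$. Then
\[\pi\delta=\omega_1+\dots+\omega_m\qquad\text{and}\qquad V^\perp\subseteq E_1.\]
\end{lemma}
\begin{proof}
The formula $h(J_1(0),J_2(0))=\langle J_1'(0),J_2(0)\rangle$, for $J_i\in\Lambda$, defines a symmetric form on $V$. Consider
\[I_t(Y,Y)=h(Y(0),Y(0))+\int_0^t\big(|Y'|^2-\langle RY,Y\rangle\big)\]
on the fields with $Y(0)\in V$ and $Y(t)=0$. By the Morse index theorem, its index is $i(t)=\sum_{0<s<t}\mu(s)$. On the subspace $\{Y(0)=0\}$, the $E_2$-valued fields contribute nothing to the index, by (2), and the $E_1$-valued fields contribute
\[i_0(t)=\sum_j\#\{k\geq1~|~k\pi<\omega_jt\}.\]
Hence $0\leq i(t)-i_0(t)\leq\dim V$. Dividing by $t$ and letting $t\to\infty$ gives $\pi\delta=\sum\omega_j$.

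Take $0<\epsilon<\ell/2$ so small that $\mu=0$ on $[\ell-\epsilon,\ell)$ and $\epsilon\sum\omega_j<1$. By Dirichlet's approximation theorem, there are a positive multiple $T$ of $\ell$ and integers $k_j\geq1$ with
\[|\omega_jT-k_j\pi|<\epsilon\omega_j/2\qquad\text{for all }j.\]
The integers $\delta T$ and $\sum k_j$ differ by less than $1$, so they are equal. Put $t=T-\epsilon$. Then
\begin{equation}\label{eq:phase}
0<k_j\pi-\omega_jt<3\epsilon\omega_j/2<\pi/2 ,
\end{equation}
so $i_0(t)=\sum(k_j-1)=\delta T-m$. On the other hand, $i(t)=\delta T-\mu(T)$, and $\mu(T)=\mu(0)=\dim V^\perp$. Therefore
\begin{equation}\label{eq:exact}
i(t)-i_0(t)=m-\dim V^\perp .
\end{equation}

We now bound the left-hand side from below. Let $V'$ be a complement of $V\cap E_2$ in $V$. It projects isomorphically onto the projection of $V$ to $E_1$, whose orthogonal complement in $E_1$ is $V^\perp\cap E_1$. Thus
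\[\dim V'=m-\dim(V^\perp\cap E_1).\]
Fix a smooth function $\chi$ with $\chi(0)=1$ that vanishes on $[\ell/2,\infty)$. For $v=v_1+v_2\in V'$, with $v_i\in E_i$, let $Y_v=J+\chi v_2$, where $J$ is the $E_1$-valued solution with $J(0)=v_1$ and $J(t)=0$. If $a_j$ are the coordinates of $v_1$ in an orthonormal eigenbasis of $R_1$, then
\[I_t(Y_v,Y_v)\leq\sum_j\omega_j\cot(\omega_jt)\,a_j^2+C|v_1|^2,\]
with $C$ independent of $\epsilon$ and $T$. Here we used that $v\mapsto v_1$ is injective on $V'$. By \eqref{eq:phase}, the cotangents tend to $-\infty$ as $\epsilon\to0$. So, for small $\epsilon$, the form $I_t$ is negative definite on the fields $Y_v$. These fields are $I_t$-orthogonal to every $E_1$-valued field vanishing at both ends. Hence $i(t)\geq i_0(t)+\dim V'$, and \eqref{eq:exact} gives $\dim(V^\perp\cap E_1)\geq\dim V^\perp$.
\end{proof}

In the rest of this section, $o$ is a pole of $X$, and $\F$ is a polar foliation on the simply connected manifold $M=S\times X$, with associated pair $(\Sigma,W)$. For a vector $x=(x_S,x_X)$, let $R_x$ denote the Jacobi operator $R(\cdot,x_S)x_S$ of $S$, acting on $TS$. The main case is that of flat sections and compact leaf space.

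\begin{lemma}\label{lem:flat}
Suppose that $\Sigma$ is Euclidean of positive dimension and that $\Sigma/W$ is compact. Let $\mathfrak s$ be the tangent space of a section at a point $p\in S_o$. Then:
\begin{enumerate}
\item $H_p\cap\mathfrak s^\perp\subseteq\im R_x\subseteq T_pS$ for a dense set of unit vectors $x\in\mathfrak s$;
\item no nonzero vector of $\mathfrak s$ is tangent to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $W$ contains a lattice of translations, and its walls have finitely many directions. So a dense set of unit vectors $x\in\mathfrak s$ are parallel to a lattice vector and to no wall. Fix such an $x$ and let $c(t)=\exp_p(tx)$. This geodesic contains regular points, and $\pi\circ c$ is periodic.

Trivialize $TM$ along $c$ by parallel transport. The Jacobi operator is the sum of the constant operator $R_x$ on $T_pS$ and an operator on $T_oX$. It vanishes on $\mathfrak s$, because the section is flat and totally geodesic. Therefore it preserves $E=\mathfrak s^\perp$, the subspace $E_1=\im R_x$ lies in $E$, and the complement $E_2=E\cap E_1^\perp$ is preserved as well. A Jacobi field with values in $E_2\subseteq\ker R_x\oplus T_oX$ has an affine $S$-component. Its $X$-component is a Jacobi field along a geodesic, possibly constant, issuing from the pole. So a nonzero such field cannot vanish both at $0$ and at a positive time.

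The space $\Lambda$ of Theorem \ref{thm:facts}(4) is a Lagrangian of $E$-valued fields. Its multiplicity $\mu(t)$ is the difference between the dimensions of a regular leaf and of the leaf through $c(t)$, so $\mu$ is periodic. The space $V$ is tangent to the leaf at $p$, and its orthogonal complement in $E$ is $H_p\cap\mathfrak s^\perp$. Now (1) follows from Lemma \ref{lem:count}.

Let $D$ be the diameter of a chamber of $W$. Every interval longer than $D$ contains a time at which $c$ is singular, so $\delta\geq1/D$. By Lemma \ref{lem:count},
\[\tr\sqrt{R_x}\geq\pi/D.\]
By continuity this holds for all unit vectors $x\in\mathfrak s$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:dual}
If $\Sigma$ is Euclidean and $\Sigma/W$ is compact, then $S_o$ contains a dual leaf.
\end{lemma}
\begin{proof}
We may assume that $\dim\Sigma>0$. Let
\[A=\{p\in S_o~|~H_p\subseteq T_pS\}.\]
If $p\in A$, then every section through $p$ lies in $S_o$. A point $q$ on a horizontal geodesic from $p$ belongs to one of these sections, and Lemma \ref{lem:flat}(1), applied at $q$, shows that $q\in A$. So $A$ is a union of dual leaves, and it remains to see that $A\neq\emptyset$.

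Every leaf meets $S_o$. Otherwise, a shortest geodesic from the compact set $S_o$ to that leaf would be horizontal and tangent to $X$, against Lemma \ref{lem:flat}(2). We can therefore choose $p\in S_o$ such that $\pi(p)$ is a vertex of the compact chamber $\Sigma/W$. The Weyl group of the isoparametric foliation on $H_p$ then fixes no nonzero vector.

Let $y$ be the orthogonal projection to $H_p$ of a vector tangent to $X$. By Lemma \ref{lem:flat}(1), $y$ is tangent to every section through $p$. Hence $y$ is normal to each regular leaf of the foliation on $H_p$, at each of its points, and $\langle y,\cdot\rangle$ is constant on these leaves. The restriction of this function to a section is then invariant under the Weyl group, so $y=0$. This means that $p\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start by decomposing $(\Sigma,W)$. At a point of a wall, the differential of a reflection fixes a hyperplane and permutes the de Rham factors of $\Sigma$. A nonflat factor has dimension at least two, so it meets that hyperplane nontrivially and is preserved. Thus each reflection acts on only one factor, where the Euclidean factor is counted as one. A discrete reflection group of a Euclidean space is the product of a cocompact one and a finite one. We obtain
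\[\Sigma=\Sigma_1\times\Sigma_2\times\Sigma_3,\qquad W=W_1\times W_2\times W_3,\]
where $\Sigma_1$ is Euclidean with $\Sigma_1/W_1$ compact, and $\Sigma_2$ is the product of the factors that are symmetric of compact type. The space $\Sigma_3$ is the product of the other nonflat factors and of a Euclidean space on which $W$ acts as a finite group. Write $\pi=(\pi_1,\pi_2,\pi_3)$, and let $\F_i$ be the polar foliation by the fibers of $\pi_i$, given by Theorem \ref{thm:facts}(3).

By Lemma \ref{lem:dual} and Proposition \ref{prop:minimal}, we have $M=Z\times(N\times X)$, where a slice $Z\times\{(n,o)\}$ is a dual leaf of $\F_1$. By Lemma \ref{lem:slice}, $\pi_1$ does not depend on the $X$-coordinate.

The sections of $\F_2$ are compact, while nonconstant geodesics issuing from $o$ are unbounded. Hence every $\F_2$-horizontal geodesic that starts in $S_o$ stays in $S_o$. So $S_o$ is a union of dual leaves of $\F_2$, and Lemma \ref{lem:slice} shows that $\pi_2$ does not depend on the $X$-coordinate either.

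We claim that every section $\sigma:\Sigma_3\to M$ of $\F_3$ is tangent to $X$. The $S$-component of $\sigma$ is a totally geodesic map, so it pulls the metric of $S$ back to a parallel tensor. On a nonflat irreducible factor of $\Sigma_3$ this map is therefore constant or a homothetic immersion. In the second case the factor would be a nonnegatively curved symmetric space, hence of compact type, which has been excluded. Next, let $c$ be the image under $\sigma$ of a unit speed line in the direction of the Euclidean factor, and let $x=c'(0)$. A finite group of isometries of that factor has a fixed point, so there is a constant $C$ such that, for all $t>0$,
\[t-C\leq d\big(\pi_3(c(0)),\pi_3(c(t))\big)\leq d\big(c(0),c(t)\big)\leq\operatorname{diam}S+t|x_X|.\]
Thus $|x_X|=1$, and the claim follows. The slices $\{s\}\times X$ are then unions of dual leaves of $\F_3$. By Lemma \ref{lem:slice}, $\pi_3$ does not depend on the $S$-coordinate.

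By Theorem \ref{thm:facts}(3), the fibers of $(\pi_1,\pi_2)$ form a polar foliation. We have shown that its leaves have the form $L_S\times X$, so it induces a polar foliation $\F_S$ on $S$. In the same way, the leaves $S\times L_X$ of $\F_3$ induce a polar foliation $\F_X$ on $X$. The fibers of $\pi$ are the intersections $(L_S\times X)\cap(S\times L_X)=L_S\times L_X$.
\end{proof}

\section{An application to Equifocal Hypersurfaces}\label{sec:normals}

By Terng--Thorbergsson \cite{TT}, an equifocal hypersurface of $S$, its parallel hypersurfaces and its two focal submanifolds form a singular Riemannian foliation of codimension one. Such a foliation can be inhomogeneous, and it need not split when $S$ is reducible. Its normal vectors nevertheless behave as in the homogeneous case. We restate the result.

\begingroup
\def\thetheorem{\ref{thm:normals}}
\begin{theorem}
Let $\F$ be a singular Riemannian foliation of codimension one on a symmetric space $S$ of compact type, and let $G$ be the identity component of the isometry group of $S$. Then all horizontal unit vectors $x$ lie in one $G$-orbit. In particular, the lengths of the components of $x$ in the de Rham factors and the eigenvalues of $R_x$ are independent of $x$.
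\end{theorem}
\addtocounter{theorem}{-1}
\endgroup
\begin{proof}
The foliation is polar, with the horizontal geodesics as sections, and its leaf space is compact. So Lemma \ref{lem:flat} applies with $X$ a point. Since $\mathfrak s$ is a line, it gives
\[H_p\cap x^\perp\subseteq\im R_x\]
for every $p\in S$ and every unit vector $x\in H_p$. The space $\im R_x$ is tangent at $x$ to the orbit of the isotropy group $G_p$. Hence every $G_p$-invariant polynomial on $T_pS$ is locally constant on the unit sphere of $H_p$. If $p$ is singular, this sphere is connected. As invariant polynomials separate orbits, it lies in one $G_p$-orbit.

Parallel transport along a geodesic is induced by elements of $G$, and every horizontal geodesic contains a singular point. So the two horizontal unit vectors at a regular point are congruent as well. Each point of $S$ thus determines a single $G$-orbit of unit vectors, and this orbit is constant along horizontal geodesics, hence along dual leaves.

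By Theorem \ref{thm:SS}, $S=Z\times N$, where the dual leaves are the slices $Z\times\{n\}$ and the leaves have the form $L\times N$. The identity component of the isometry group of $N$ lies in $G$, preserves $\F$, and permutes the dual leaves transitively. The orbit is therefore the same at all points.
\end{proof}

\end{document}
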